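\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem{q}{Question}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathbb{E}}
\def\a{\mathbf{a}}
\def\jj{\mathbf{j}}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Correlation for permutations under short swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of permutations of $[n]$ is a $t$-up-set if it is closed under putting into increasing order any two entries that are at most $t$ positions apart. Johnson, Leader and Long proved a Harris--Kleitman inequality for $t=n$ and showed that it fails completely for $t=1$. They asked whether any correlation survives when $t$ is linear in $n$. We prove that the full inequality holds, for every $n$, as soon as $t$ exceeds an absolute constant.

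We also answer two of their questions on non-uniform measures, by showing that one-dimensional spatial measures with a linear potential are positively associated. Their prediction that this holds for all potentials turns out to be false.
\end{abstract}

\section{Introduction}

The Harris--Kleitman inequality \cite{harris,kleitman} says that increasing events in the discrete cube are positively correlated. Its best known extension, the FKG inequality \cite{FKG}, requires a distributive lattice. The usual orders on the symmetric group are not of this kind, and whether their up-sets are correlated depends on the order chosen. Our aim is to find out how weak the order can be.

We write a permutation in $S_n$ as a sequence $\a=(a_1,\dots,a_n)$, and $\pos(\a,v)$ denotes the position of the value $v$. The following notion was introduced by Johnson, Leader and Long \cite{JLL}.

\begin{defn}
A \emph{$t$-move} exchanges two entries $a_x>a_y$ with $x<y\leq x+t$. A family $\A\subset S_n$ is a \emph{$t$-up-set} if it is closed under $t$-moves.
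\end{defn}

The $1$-up-sets are the up-sets of the weak Bruhat order, with the identity at the top. For $t\geq n-1$ we obtain the up-sets of the strong Bruhat order, called \emph{strong up-sets}. The main result of \cite{JLL} concerns the latter.

\begin{theorem}[Johnson, Leader and Long \cite{JLL}]
\label{thm:JLL}
Any two strong up-sets in $S_n$ are positively correlated under the uniform measure.
\end{theorem}

This inequality was recently used by Christo and Michelen \cite{CM} to estimate the probability that two random permutations are comparable. At the other extreme, it is shown in \cite{JLL} that two $1$-up-sets of density $1/2$ can have an intersection of density $o(1)$. Question 4 of \cite{JLL} asks about the range in between: given $\alpha>0$, is there $\beta>0$ such that any two $\lceil\alpha n\rceil$-up-sets of density at least $\alpha$ meet in density at least $\beta$? We know of no earlier result on this range. Our main theorem shows that moves of bounded length already give the whole conclusion of Theorem \ref{thm:JLL}.

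\begin{theorem}
\label{thm:main}
Let $t\geq 10^{12}$. For every $n$, any two $t$-up-sets $\A,\B\subset S_n$ satisfy
\[
\frac{|\A\cap\B|}{n!}\geq\frac{|\A|}{n!}\times\frac{|\B|}{n!}.
\]
\end{theorem}

In particular the answer to the question is yes. One can take $\beta=\alpha^2$ for $n\geq 10^{12}/\alpha$, and the finitely many smaller $n$ are covered because every non-empty $t$-up-set contains the identity. By the example for $t=1$, Theorem \ref{thm:main} is best possible apart from the value of the constant. We have not tried to optimise this constant, and we do not know whether it can be replaced by $2$.

As in \cite{JLL}, the proof is an induction on $n$, but here we slice according to the first entry. For a strong up-set the densities of the slices decrease, and Chebyshev's sum inequality completes the induction. For a $t$-up-set they need not decrease, because an entry cannot jump over $t$ consecutive smaller entries. The main work is to show that they decrease on average, with an error that is small \emph{relative to their own variation}. It is this relative bound that gives an exact inequality, even for very small families.

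Our second result is about non-uniform measures. A measure on $S_n$ is \emph{positively associated} if any two strong up-sets are positively correlated under it. Given points $x(1)\leq\dots\leq x(n)$, a non-decreasing potential $V$ and $0<q\leq 1$, consider the spatial measure
\begin{equation}
\label{eq:spatial}
\mu(\a)\propto q^{\sum_i V(|x(i)-x(\pos(\a,i))|)}.
\end{equation}
It was suggested in \cite{JLL} that all of these measures are positively associated. We prove this for $V(u)=u$, in the following form. Let $m_k(\a)=|\{i\leq k: a_i>k\}|$.

\begin{theorem}
\label{thm:spatial}
For any $q_1,\dots,q_{n-1}\in(0,1]$, the measure $\mu(\a)\propto\prod_k q_k^{m_k(\a)}$ is positively associated.
\end{theorem}

Taking $q_k=q^{2(x(k+1)-x(k))}$ gives \eqref{eq:spatial} with $V(u)=u$. For equally spaced points this is the Mallows model with the $L^1$ distance (see \cite{Z}), and Theorem \ref{thm:spatial} answers Question 1 of \cite{JLL}. Taking $q_k=1$ for $k\neq\lfloor n/2\rfloor$ answers their Question 2, on the middle gap. The general prediction is false: we shall see that it fails for $V(u)=u^\gamma$ whenever $\gamma>1$.

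Theorem \ref{thm:main} is proved in Section 2 and Theorem \ref{thm:spatial} in Section 3. Section 4 contains examples, including the counterexample just mentioned, and Section 5 lists what remains open.

\section{Correlation for $t$-up-sets}

It will be convenient to allow repeated entries. Fix a multiset of letters from a totally ordered alphabet, and call its arrangements \emph{words}. We define $t$-moves on words as for permutations. A real function $f$ on words is \emph{$t$-increasing} if no $t$-move decreases it.

We write $\bar f$ for the mean of $f$ over all words. If $Y$ is a letter or a set of letters, then $f[Y]$ is the mean of $f$ over the words whose first letter is in $Y$, and $Y^c$ is the set of remaining letters. A mean over no words will only occur with coefficient zero, and such terms are to be omitted. We use four basic facts about a $t$-increasing function $f$.

\begin{enumerate}[(a)]
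\item If we \emph{merge} an interval of the alphabet into one letter, and average $f$ over the words that become equal, then the result is $t$-increasing.

\item If we reverse the order of the alphabet, then $-f$ is $t$-increasing. We refer to this as \emph{duality}.

\item If $Y$ is an initial segment of the alphabet then $f[Y]\geq\bar f\geq f[Y^c]$. Indeed, merge $Y$ and $Y^c$. With two letters every move is a sequence of $1$-moves. Now take a uniform word starting with $Y^c$, and exchange its first letter with a random copy of $Y$. This gives a uniform word starting with $Y$.

\item Suppose that $w$ and $w'$ agree outside some $t+1$ consecutive positions. Suppose also that, for every letter $z$, each prefix of $w'$ has at most as many letters greater than $z$ as the corresponding prefix of $w$. Then $f(w)\leq f(w')$. This is the rank criterion for the strong order \cite[Theorem 2.1.5]{BB}, applied to those positions after numbering equal letters from left to right.
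\end{enumerate}

Taking level sets, Theorem \ref{thm:JLL} says that two functions on $S_n$ which are $t$-increasing for all $t$ have non-negative covariance. The same then holds for functions on words, as these can be pulled back to $S_n$.

\subsection{A ballot inequality}

Our first lemma is the point at which $2$-moves do better than $1$-moves. The bijection in its proof is the discrete form of Pitman's transformation \cite{pitman}.

\begin{lemma}
\label{lem:ballot}
Let $L<M<H$, and let $f$ be $2$-increasing on the words with $p$ copies of $L$, one $M$ and $q$ copies of $H$. Then
\[
qf[H]-pf[L]\leq(q-p)f[M].
\]
\end{lemma}

\begin{proof}
Regard a word $w$ in the letters $L,H$ as a walk from $0$, with steps $+1$ for $H$ and $-1$ for $L$. Let $\max w\geq0$ and $\min w\leq 0$ be its extreme heights. A non-empty word is \emph{positive} or \emph{negative} if its walk has that sign at all times after the start. A \emph{Dyck word} $D$ is a possibly empty word whose walk is non-negative and ends at $0$, and $\bar D$ is obtained from $D$ by interchanging $L$ and $H$. Note that lowering a walk while keeping its endpoints can be achieved by $1$-moves.

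The sum of $f$ over words starting with $H$, minus the sum over words starting with $L$, is
\[
\Sigma=\binom{p+q}{p}\big(qf[H]-pf[L]\big).
\]
Write each of these words as $uMv$. Those for which the walk of $u$ returns to $0$ fall into pairs, with $u=HDLu'$ and $u=L\bar DHu'$. The value of $f$ is at least as large on the second member of each pair, and so
\begin{equation}
\label{eq:posneg}
\Sigma\leq\sum_{u\text{ positive}}f(uMv)-\sum_{u\text{ negative}}f(uMv).
\end{equation}

A positive word $u$ ending at height $\ell$ factors uniquely as $HD_1\cdots HD_\ell$ with each $D_i$ a Dyck word. Set $w=\bar D_1H\cdots\bar D_\ell Hv$. The displayed copies of $H$ are the first visits of $w$ to the heights $1,\dots,\ell$. Hence $uMv\mapsto(w,\ell)$ is a bijection onto the pairs in which $w$ has $p$ copies of $L$ and $q$ of $H$, and $1\leq\ell\leq\max w$.

If $D$ is a Dyck word of length $2k$, then each arrow in
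\[
HDM\ \to\ H(LH)^kM=(HL)^kHM\ \to\ (HL)^kMH\ \to\ M(LH)^kH\ \to\ M\bar DH
\]
is a sequence of $2$-moves. (The third arrow uses $HLM\to MLH$ a total of $k$ times.) Applying this to $D_\ell,\dots,D_1$ in turn gives $f(uMv)\leq f(Mw)$. So the first sum in \eqref{eq:posneg} is at most $\sum_w(\max w)f(Mw)$. By duality the second is at least $\sum_w(-\min w)f(Mw)$. Therefore
\[
\Sigma\leq\sum_w(\max w+\min w)f(Mw).
\]

Under any move on $w$, the first factor does not increase and the second does not decrease. By Theorem \ref{thm:JLL} they have non-positive covariance. Reversing $w$ shows that the mean of $\max w+\min w$ is $q-p$. Thus $\Sigma\leq\binom{p+q}{p}(q-p)f[M]$, as required.
\end{proof}

\subsection{Thinning an extreme letter}

Lemma \ref{lem:ballot} shows that $f[M]$ is not much less than $f[H]$, provided that $L$ is rare and has little effect on $f$. We now show that longer moves allow us to reduce to this situation. If $X$ is the smallest or the largest letter, and it occurs $p$ times, we measure its effect by
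\[
\Delta_X(f)=p\,\big|f[X]-f[X^c]\big|.
\]
The sign of the difference here is given by (c).

\begin{lemma}
\label{lem:thin}
Let $K,t$ be positive integers. Let $f$ be $2Kt$-increasing on words with $p$ copies of an extreme letter $X$ and $s\geq2$ further entries. Then there is a random integer $0\leq P\leq p/K$, and a random $t$-increasing function $f^*$ on the words with $P$ copies of $X$ and the same further entries, such that:
\begin{enumerate}[(i)]
\item $\E f^*[z]=f[z]$ for every letter $z\neq X$, and
\item $\E\,\Delta_X(f^*)\leq\frac{3}{2K}\Delta_X(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may assume that $X$ is the smallest letter. Call the other entries \emph{separators}. A word is determined by the order of its separators together with its \emph{run vector} $\jj=(j_0,\dots,j_s)$, where $j_i$ is the number of copies of $X$ preceded by exactly $i$ separators. Let $\Omega$ be the set of run vectors with $j_0=0$, and $\Omega'$ the set of those with $j_0\geq1$. Write $\rho(x)\in\{0,\dots,K-1\}$ for the remainder of $x$ modulo $K$.

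\medskip
\noindent\emph{The construction.} Choose $\jj\in\Omega$ uniformly, and retain only the remainders $r_i=\rho(j_i)$ for $1\leq i\leq s$. Let $P=(p-\sum_i r_i)/K$. Independently choose $b\in\{0,\dots,K-1\}$ uniformly.

Consider a \emph{short} word, with $P$ copies of $X$ and run vector $(c_0,\dots,c_s)$. Its \emph{expansion} has the same order of separators, and its run vector is given by $j_i=Kc_i+r_i$ for $i\geq2$ and
\[
(j_0,j_1)=
\begin{cases}
(0,\ Kc_1+r_1)&\text{if }c_0=0,\\
(Kc_0+r_1-b,\ Kc_1+b)&\text{if }c_0\geq1.
\end{cases}
\]
The expansion has $p$ copies of $X$. Define $f^*$ of a short word to be $f$ of its expansion. The short words starting with $z\neq X$ expand bijectively to the words starting with $z$ that have remainders $r=(r_1,\dots,r_s)$. This gives (i).

\medskip
\noindent\emph{The function $f^*$ is $t$-increasing.} Give a separator in a short word the label $(i,k)$ if it is the $i$th separator and is preceded by $k$ copies of $X$. Its position in the expansion is $\xi_i(k)$, where
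\[
\xi_1(0)=1,\qquad \xi_1(k)=1+Kk+r_1-b\quad(k\geq1),
\]
and $\xi_i(k)=i+Kk+r_1+\dots+r_{i-1}$ for $i\geq2$. Increasing either $i$ or $k$ by one increases $\xi_i(k)$ by an amount between $1$ and $2K$. Also, as $r_i,b\leq K-1$, we have
\begin{equation}
\label{eq:xi}
\xi_{i+1}(k)\leq\xi_i(k+1).
\end{equation}

Consider a $t$-move on a short word. The labels of the separators that it affects, before and after the move, lie in a rectangle $[i_0,i_1]\times[k_0,k_1]$ with $(i_1-i_0)+(k_1-k_0)\leq t$. So the two expansions agree outside $2Kt+1$ consecutive positions. If the move exchanges two separators, then the expansions differ by a single $2Kt$-move.

Otherwise the move exchanges a separator $z$ with a later $X$. Neither coordinate of the label of $z$ decreases, and each separator in between changes its label from some $(i+1,k)$ to $(i,k+1)$. By \eqref{eq:xi}, every separator moves weakly to the right in the expansion. Hence $f$ does not decrease, by (d).

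\medskip
\noindent\emph{Proof of (ii).} Let $g(\jj)$ be the mean of $f$ over the words with run vector $\jj$. Transferring a copy of $X$ to an earlier run does not decrease $g$. As $|\Omega'|/|\Omega|=p/s$, we have
\begin{equation}
\label{eq:delta}
|\Omega|\,\Delta_X(f)=s\sum_{\Omega'}g-p\sum_\Omega g.
\end{equation}
The same identity holds for $f^*$, with $P$ in place of $p$. There the role of $\Omega$ is played by a set of size $|\Omega|\cdot\mathbb{P}(r)$.

As $r$, $b$ and $(c_0,\dots,c_s)$ vary with $c_0\geq1$, the expanded run vector covers the set
\[
\Omega''=\{\jj: j_0>\rho(j_0+j_1)\}
\]
exactly once. Indeed, from $\jj$ we recover $r_1=\rho(j_0+j_1)$, $b=\rho(j_1)$ and $r_i=\rho(j_i)$ for $i\geq2$, and then $c_0=(j_0+b-r_1)/K$ is positive exactly when $j_0>r_1$. Averaging the identity for $f^*$ over $r$ and $b$ therefore gives
\begin{equation}
\label{eq:deltastar}
K|\Omega|\,\E\,\Delta_X(f^*)=s\sum_{\Omega''}g-\sum_\Omega\Big(p-\sum_{i=1}^s\rho(j_i)\Big)g.
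\end{equation}

Each vector of $\Omega'$ arises in exactly one way from some $\jj\in\Omega$ by transferring $a\in[1,j_1]$ copies of $X$ from run $1$ to run $0$. It lies outside $\Omega''$ exactly when $a\leq\rho(j_1)$. Hence
\begin{equation}
\label{eq:transfer}
\sum_{\Omega'}g\geq\sum_\Omega j_1g\qquad\text{and}\qquad\sum_{\Omega'\setminus\Omega''}g\geq\sum_\Omega\rho(j_1)g.
\end{equation}
From \eqref{eq:delta}, \eqref{eq:deltastar} and the second of these inequalities,
\begin{equation}
\label{eq:almost}
K|\Omega|\,\E\,\Delta_X(f^*)\leq|\Omega|\,\Delta_X(f)+\sum_{i=2}^s\sum_\Omega\big(\rho(j_i)-\rho(j_1)\big)g.
\end{equation}

We claim that for each $i\geq2$,
\begin{equation}
\label{eq:tworuns}
\sum_\Omega\big(\rho(j_i)-\rho(j_1)\big)g\leq\frac12\sum_\Omega(j_1-j_i)g.
\end{equation}
To see this, fix $S=j_1+j_i$ and all the other runs. Then $g$ is a non-decreasing function of $j_1\in[0,S]$. Both sides vanish when $g$ is constant, so it suffices to treat the indicator of $j_1\geq u$, where $1\leq u\leq S$. Put $v=S+1-u$ and $T(x)=\sum_{a=0}^{x-1}\rho(a)$. The right side is then $uv/2$, and the left side is
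\[
T(u)+T(v)-T(u+v)\leq T(\min(u,v))\leq\tfrac12\min(u,v)^2.
\]
This proves the claim.

By \eqref{eq:tworuns}, the double sum in \eqref{eq:almost} is at most $\frac12\sum_\Omega(sj_1-p)g$. By \eqref{eq:delta} and the first inequality in \eqref{eq:transfer}, this is at most $\frac12|\Omega|\Delta_X(f)$. Part (ii) follows.
\end{proof}

We apply Lemma \ref{lem:thin} twice, first to the smallest letter and then to the largest.

\begin{lemma}
\label{lem:three}
In the setting of Lemma \ref{lem:ballot}, suppose that $f$ is $4K$-increasing, $q\geq1$ and $p\leq Kq/2$. Then
\[
f[H]-f[M]\leq\frac{3}{Kq}\Delta_L(f).
\]
\end{lemma}

\begin{proof}
Take $f^*$ from Lemma \ref{lem:thin} with $X=L$ and $t=2$, so that $P\leq q/2$. We claim that $f^*[H]-f^*[M]\leq2\Delta_L(f^*)/q$. This is clear if the left side is negative. Otherwise $f^*[H]\geq f^*[L^c]$, and Lemma \ref{lem:ballot} gives
\[
(q-P)\big(f^*[H]-f^*[M]\big)\leq P\big(f^*[L]-f^*[H]\big)\leq\Delta_L(f^*).
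\]
Taking expectations in the claim proves the lemma.
\end{proof}

Given a $1$-increasing function $f$ on $S_n$, define its \emph{profile} $F$ and the associated quantities $\Phi$ and $\Lambda$ by
\[
F(v)=f[v]-\bar f,\qquad\Phi(k)=\sum_{v\leq k}F(v),\qquad\Lambda=\frac1n\max_k\Phi(k).
\]
Then $\Phi(n)=0$, and $\Phi(k)\geq0$ for all $k$ by (c).

\begin{lemma}
\label{lem:profile}
Let $f$ be $8K^2$-increasing on $S_n$. If $j\geq3n/K$ and $1\leq m\leq n-j$, then
\[
F(m)\geq\frac1j\sum_{v=m+1}^{m+j}F(v)-\frac{6n^2}{Kj^2}\Lambda.
\]
\end{lemma}

\begin{proof}
Put $p=m-1$ and $m'=m+j$. Merge the intervals $[1,p]$, $\{m\}$, $[m+1,m']$ and $[m'+1,n]$ into letters $L<M<J<N$. Take $f^*$ from Lemma \ref{lem:thin} with $X=N$ and $t=4K$, and write $\Delta^*=\Delta_N(f^*)$.

Let $Y$ be either $J$ or $M\cup J$, and let $y\geq j$ be the number of entries in $Y$. By (c) we have $f^*[Y\cup N]\leq\overline{f^*}\leq f^*[N^c]$, and so
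\begin{equation}
\label{eq:dropN}
f^*[Y]-f^*[Y\cup N]=\frac Py\big(f^*[Y\cup N]-f^*[N]\big)\leq\frac{\Delta^*}{j}.
\end{equation}
Since $3p\leq Kj$, we may apply Lemma \ref{lem:three} to $f^*$ with $J$ and $N$ merged. This gives
\[
f^*[J\cup N]-f^*[M]\leq\frac{3p}{Kj}\big(f^*[L]-f^*[M\cup J\cup N]\big).
\]
Using \eqref{eq:dropN} on both sides, and $3p\leq Kj$ again, we obtain
\[
f^*[J]-f^*[M]\leq\frac{3p}{Kj}\big(f^*[L]-f^*[M\cup J]\big)+\frac{2\Delta^*}{j}.
\]
Taking expectations,
\[
f[J]-f[M]\leq\frac{3}{Kj}\Big(p\big(f[L]-f[M\cup J]\big)+\Delta_N(f)\Big).
\]
It remains to note that
\[
p\big(f[L]-f[M\cup J]\big)=\frac{m'\Phi(p)-p\,\Phi(m')}{j+1}
\qquad\text{and}\qquad
\Delta_N(f)=\frac{n}{m'}\Phi(m')
\]
are each at most $n^2\Lambda/j$.
\end{proof}

\subsection{Completing the induction}

The last ingredient is a version of Chebyshev's sum inequality that tolerates the error in Lemma \ref{lem:profile}.

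\begin{defn}
Let $F:[n]\to\mathbb R$ have sum zero and non-negative partial sums $\Phi(k)$, and let $\Lambda=\max_k\Phi(k)/n$. We call $F$ \emph{nearly decreasing} if, for all $j\geq n/20$,
\[
F(m)\geq\frac1j\sum_{v=m+1}^{m+j}F(v)-\frac{\Lambda}{100}
\qquad\text{and}\qquad
F(m)\leq\frac1j\sum_{v=m-j}^{m-1}F(v)+\frac{\Lambda}{100},
\]
each inequality being required whenever its indices lie in $[n]$.
\end{defn}

This property is preserved by the symmetry that replaces $F(v)$ with $-F(n+1-v)$.

\begin{lemma}
\label{lem:cheb}
If $n\geq1000$ and $F,G:[n]\to\mathbb R$ are nearly decreasing, then $\sum_vF(v)G(v)\geq0$.
\end{lemma}

\begin{proof}
We may assume that neither function is zero, and scale both so that $\Lambda=1$. Write $\Gamma$ for the partial sums of $G$, and let $\kappa=1/100$. For an interval $I$ put
\[
Q(I)=\sum_{v\in I}(F(v)-F_I)(G(v)-G_I),
\]
where $F_I$ and $G_I$ are the means over $I$. Let $h$ be either of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Then
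\begin{equation}
\label{eq:split}
\sum_vF(v)G(v)=\frac{n\,\Phi(h)\Gamma(h)}{h(n-h)}+Q([1,h])+Q([h+1,n]).
\end{equation}

We first show that $\Phi(h)\geq0.49n$. By symmetry we may assume that $\Phi(k)=n$ for some $k\leq h$. For $m\leq h$, the definition with $j=n-m$ gives
\[
\frac{\Phi(m)}{n-m}-\frac{\Phi(m-1)}{n-m+1}=\frac{1}{n-m+1}\Big(F(m)+\frac{\Phi(m)}{n-m}\Big)\geq-\frac{\kappa}{n-h+1}.
\]
Summing over $k<m\leq h$, we find $\Phi(h)\geq(1-\kappa)(n-h)\geq0.49n$. The same holds for $\Gamma$, so the first term in \eqref{eq:split} is at least $0.96n$.

Next let $d=\lceil n/20\rceil\leq0.051n$ and $I=[h-d+1,h]$. For $m\in I$, both $m-1$ and $n-m$ are at least $0.448n$. Taking $j=n-m$ and $j=m-1$ in the definition gives
\[
-\frac{\Phi(m)}{n-m}-\kappa\leq F(m)\leq\frac{\Phi(m-1)}{m-1}+\kappa,
\]
so $|F(m)|\leq2.25$. The same bound holds for $G$. By Cauchy--Schwarz, $Q(I)\geq-2.25^2d\geq-0.26n$.

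Now extend $I$ to $[1,h]$ one point at a time. With $D_m=F(m)-F_{[m+1,h]}$ and $E_m=G(m)-G_{[m+1,h]}$, we have
\[
Q([1,h])=Q(I)+\sum_{m=1}^{h-d}\frac{h-m}{h-m+1}D_mE_m.
\]
In this range $D_m,E_m\geq-\kappa$, so the $m$th term is at least $-\kappa(D_m+E_m+2\kappa)$. Moreover
\[
\sum_{m=1}^{h-d}D_m=\Phi(h-d)+\sum_{m=1}^{h-d}\frac{\Phi(m)-\Phi(h)}{h-m}\leq n+0.51n\cdot\frac{h-d}{d}\leq6.1n,
\]
and likewise for $E_m$. Thus $Q([1,h])\geq-0.26n-0.13n$. By symmetry the same bound holds for $Q([h+1,n])$, and so \eqref{eq:split} is at least $0.96n-0.78n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t\geq10^{12}$. We show by induction on $n$ that any two $t$-increasing functions $f,g$ on $S_n$ have non-negative covariance. For $n\leq t+1$ this is Theorem \ref{thm:JLL}, so suppose that $n>t+1$.

Let $F$ and $G$ be the profiles of $f$ and $g$. Conditioning on the first entry,
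\[
\Cov(f,g)=\frac1n\sum_{v=1}^n\Cov(f,g\mid a_1=v)+\frac1n\sum_{v=1}^nF(v)G(v).
\]
Given $a_1=v$, both functions are $t$-increasing in the remaining $n-1$ entries. So the first sum is non-negative by induction.

Take $K=240000$. Then $8K^2\leq t$, and every $j\geq n/20$ satisfies $j\geq3n/K$ and $6n^2/(Kj^2)\leq1/100$. By Lemma \ref{lem:profile} and its dual, $F$ and $G$ are nearly decreasing. Lemma \ref{lem:cheb} now shows that the second sum is non-negative.
\end{proof}

\section{Correlation for spatial measures}

To prove Theorem \ref{thm:spatial} we express a sample from $\mu$ as a monotone function of independent random variables. We use the classical encoding of permutations by weighted Motzkin paths, which Guay-Paquet and Petersen \cite{GP} applied to total displacement.

For $\a\in S_n$ and $0\leq k\leq n$, let
\[
R_k=\{i\leq k:a_i>k\}\qquad\text{and}\qquad C_k=\{v\leq k:\pos(\a,v)>k\}.
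\]
Both sets have size $m_k$. For finite sets of positive integers, write $R\preceq R'$ if $|R\cap[r]|\leq|R'\cap[r]|$ for all $r$. Equivalently, for each $i$ the $i$th smallest element of $R'$ is at most that of $R$, where missing elements count as $\infty$.

The number of $i\leq r$ with $a_i\leq c$ equals $r-|R_c\cap[r]|$ if $r\leq c$, and $c-|C_r\cap[c]|$ if $c\leq r$. By the rank criterion, if all the sets $R_k$ and $C_k$ increase under $\preceq$, then $\a$ goes down in the strong order.

We build $\a$ in $n$ steps, starting with $R=C=\emptyset$. Step $k$ uses two positive integers $x$ and $y$, and turns $(R_{k-1},C_{k-1})$ into $(R_k,C_k)$ as follows.
\begin{enumerate}[(1)]
\item If $x\leq|R|$, remove the $x$th smallest position from $R$ and put the value $k$ there. Otherwise add $k$ to $C$.
\item If now $y\leq|C|$, remove the $y$th smallest value from $C$ and put it in position $k$. Otherwise add $k$ to $R$.
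\end{enumerate}
When $m_{k-1}=h$, there are $h^2$ possible outcomes with $m_k=h-1$, there are $2h+1$ with $m_k=h$, and there is one with $m_k=h+1$. Permutations correspond bijectively to sequences of outcomes ending with $m_n=0$.

\begin{lemma}
\label{lem:step}
The sets $R_k$ and $C_k$ are non-decreasing under $\preceq$ as functions of $R_{k-1}$, $C_{k-1}$, $x$ and $y$.
\end{lemma}

\begin{proof}
List $R$ in increasing order, followed by infinitely many copies of $\infty$. Part (1) deletes the $x$th term of this list. Every term of the new list is non-increasing in $x$ and non-decreasing in the old terms, so the new $R$ is monotone in the old $R$ and in $x$. The set $C$ is unchanged on $[k-1]$, and its new size is one more than the new size of $R$. So it is monotone too. The same argument applies to part (2), after which the two sizes are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spatial}]
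For integers $N,h\geq0$ let
\[
U_N(h)=N!\cdot N(N-1)\cdots(N-h+1).
\]
Suppose that $m_{k-1}=h\leq N+1$, and that $x,y$ are independent and uniform on $[N+1]$. An outcome with $m_k=h'$ then has probability
\[
\frac{1}{(N+1)^2},\qquad\frac{N+1-h}{(N+1)^2}\qquad\text{or}\qquad\frac{(N+1-h)(N-h)}{(N+1)^2},
\]
according as $h'$ is $h-1$, $h$ or $h+1$. In each case this equals $U_N(h')/U_{N+1}(h)$. In particular, the sum of $U_N(h')$ over all outcomes is $U_{N+1}(h)$. This last identity also holds for $h>N+1$, when both sides vanish.

Set $q_0=q_n=1$. Let $Z_k(h)$ be the sum of $\prod_{i\geq k}q_i^{m_i}$ over all ways to finish the construction from a state with $m_k=h$. We claim that
\[
Z_k(h)=\sum_Nc_k(N)U_N(h)
\]
for some non-negative coefficients $c_k(N)$, finitely many of which are non-zero. This holds for $k=n$, as $Z_n=U_0$. If it holds for $k$, then
\[
Z_{k-1}(h)=q_{k-1}^h\sum_Nc_k(N)U_{N+1}(h).
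\]
The claim for $k-1$ now follows from the formula for the factorial moments of a binomial variable, which for $0<q\leq1$ reads
\[
q^hU_N(h)=\sum_{i=0}^N\binom Niq^i(1-q)^{N-i}\,\frac{N!}{i!}\,U_i(h).
\]

Under $\mu$, given the first $k-1$ steps, an outcome of step $k$ has probability proportional to $Z_k(h')$. So step $k$ may be sampled in two stages. First choose $N$ with probability proportional to $c_k(N)U_{N+1}(h)$, where $h=m_{k-1}$. Then choose $x$ and $y$ independently and uniformly from $[N+1]$. Since $U_{N+1}(h+1)=(N+1-h)U_{N+1}(h)$, the law of $N$ is stochastically increasing in $h$.

Finally, let $\alpha_k,\beta_k,\gamma_k$, for $k\in[n]$, be independent and uniform on $(0,1)$. At step $k$ let $N$ be the $\alpha_k$-quantile of its law, and put $x=\lceil\beta_k(N+1)\rceil$ and $y=\lceil\gamma_k(N+1)\rceil$. The resulting permutation has law $\mu$. By Lemma \ref{lem:step} and induction on $k$, all the sets $R_k$ and $C_k$ are non-decreasing in these $3n$ variables. Every strong up-set is therefore a decreasing event in them. Two decreasing events in independent real random variables are positively correlated \cite{harris,EPW}, and the theorem follows.
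\end{proof}

\section{Examples}

\subsection{Ballot families}

Here is a natural collection of families covered by Theorem \ref{thm:main} but not by Theorem \ref{thm:JLL}. For $m\in[n]$, let $\B_{m,t}$ consist of the permutations with the following property: in every initial segment that ends before $m$, the number of entries larger than $m$ is at most $t-1$ times the number smaller than $m$.

This is a $t$-up-set. A move not involving $m$ can only lower the number of larger entries in an initial segment, and moving $m$ to the left only removes constraints. If a $t$-move takes $m$ to the right, then the entries before $m$ are extended by one smaller entry followed by at most $t-1$ others, which preserves the property.

On the other hand, $\B_{m,t}$ is not even a $(t+1)$-up-set when $2\leq m\leq n-t$. To see this, take a permutation that begins with $m$, then $t$ larger entries, then $1$, and exchange $m$ with $1$.

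\begin{cor}
For $t\geq10^{12}$, under the uniform measure on $S_n$, the families $\B_{m,t}$ are positively correlated with each other and with every strong up-set. \qed
\end{cor}

\subsection{Spatial measures without positive association}

Suppose that $V(0)=0$ and that $V(r+s)>V(r)+V(s)$ for some $r,s>0$. Consider \eqref{eq:spatial} with $n=3$ and the points $0$, $r$ and $r+s$. The families $\A=\{123,132\}$ and $\B=\{123,213\}$ are strong up-sets, and
\[
\mu(\A\cap\B)-\mu(\A)\mu(\B)=\mu(123)\,\mu(\{231,312,321\})-\mu(132)\,\mu(213).
\]
This has the same sign as $2\varepsilon+\varepsilon^2-1$, where $\varepsilon=q^{V(r+s)-V(r)-V(s)}$, and so it is negative for small $q$. For instance, positive association fails for $V(u)=u^2$ with the points $0,1,2$ and $q=1/2$.

\section{Open questions}

Theorem \ref{thm:main} leaves the values $2\leq t<10^{12}$ undecided. Lemma \ref{lem:ballot} needs only $2$-moves, and the constant is lost in the thinning and in Lemma \ref{lem:cheb}. It is possible that the weak order is the only exception.

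\begin{q}
Are any two $2$-up-sets in $S_n$ positively correlated under the uniform measure?
\end{q}

For spatial measures, Section 4.2 shows that a potential with $V(0)=0$ must be subadditive if \eqref{eq:spatial} is always to be positively associated. Theorem \ref{thm:spatial} handles the linear potentials, and the natural next case is the following.

\begin{q}
Is the measure \eqref{eq:spatial} positively associated whenever $V$ is non-decreasing and concave?
\end{q}

This includes the measure that rewards fixed points, which is Question 3 of \cite{JLL} and which we have not resolved.

\end{document}
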